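\documentclass[12pt]{article}
\usepackage{hyperref,amsfonts,amssymb,mathtools}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Nm{\mathcal{N}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{An exact formula for arithmetic support of differential and difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the arithmetic support of the generic differential operator in one variable through its monodromy in characteristic zero. The formula holds for every prime $p$, involves no truncation, and determines the arithmetic support of any operator by specialization. Kontsevich and Odesskii obtained such an expression for formal deformations of $P=(x\partial_x-r_1)\cdots(x\partial_x-r_k)$, to a fixed order and for large $p$. We also find the optimal order to which the monodromy of such a deformation controls its arithmetic support, give the exact formula for $q$-difference operators, and prove their conjectural formula for the denominators of a monodromy series.
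\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General description of the problem}

Let $p$ be a prime. The operators $x+\xi$ and $\partial_x+\eta$ act on polynomials in $x$ modulo $(p,x^p)$ and define a $p$-dimensional representation $\rho_{p,\xi,\eta}$ of the algebra of differential operators. The determinant of an operator $D$ in this representation has the form
$$\det\rho_{p,\xi,\eta}(D)=\Nm(D)(X,Z),\qquad X=\xi^p,\quad Z=\xi^p\eta^p .$$
The curve $\Nm(D)=0$ is the arithmetic support of $D$, introduced in \cite{K}. The problem is to describe it by data in characteristic zero which do not depend on $p$.

Put $\theta=x\partial_x$. Kontsevich and Odesskii \cite[Theorems 2.2, 3.2, Corollary 3.1]{KO2} solved this problem for the deformations
$$D=P+tQ_1+t^2Q_2+\dots,\qquad P=(\theta-r_1)\cdots(\theta-r_k),\qquad r_i\in\Q .$$
They proved that for each $N$ there exists $C_N$ such that
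\begin{equation}\label{KO}
\Nm(D)=(-1)^kw(-Z)\quad\text{mod } p,\ t^N\qquad\text{for } p>C_N .
\end{equation}
Here $w$ is the monic polynomial whose roots are the corrections to the monodromy exponents $r_i$ caused by the deformation. They also gave a version for irrational $r_i$. In both versions $D$ is close to a polynomial in $\theta$, the prime is large, and the series is truncated.

Our main result has none of these restrictions. Consider the generic operator
\begin{equation}\label{gen}
D=\sum_{m=0}^d c_mx^m\prod_{j=1}^k(\theta-r_{m,j}),\qquad z_m=\frac{c_{m-1}c_{m+1}}{c_m^2}\quad(0<m<d).
\end{equation}
For small $z$ its singular points are separated by $d+1$ concentric circles. The monodromy along the $m$-th circle has eigenvalues $e^{2\pi i\lambda_{m,j}}$, where $\lambda_{m,j}=r_{m,j}+\dots$ is a power series in $z$. In the same way, a plane curve
$$\sum_{m=0}^dC_mX^m\prod_{j=1}^k(Z-u_{m,j})=0,\qquad \zeta_m=\frac{C_{m-1}C_{m+1}}{C_m^2},$$
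has periods $v_{m,j}=\frac1{2\pi i}\oint Z\frac{dX}{X}=u_{m,j}+\dots$, which are power series in $\zeta$. Write the inverse substitution as $u_{m,j}=U_{m,j}(v,\zeta)$. The series $\lambda$ and $U$ do not depend on $p$. We prove (Theorem 3.1) that they can be reduced modulo {\it every} prime $p$, and that
\begin{equation}\label{main}
\Nm(D)=\sum_{m=0}^dc_m^pX^m\prod_{j=1}^k\Big(Z-U_{m,j}(\lambda^p-\lambda,\,z^p)\Big)\quad\text{mod } p .
\end{equation}
In other words, {\it the periods of the arithmetic support are $\lambda_{m,j}^p-\lambda_{m,j}$, and together with the leading coefficients they determine it.}

Formula (\ref{main}) is an identity of formal series, and it asserts that the right hand side becomes a polynomial after reduction modulo $p$. Up to a power of $x$, any differential operator is a specialization of a generic one, so (\ref{main}) determines $\Nm(D)$ for all $D$. One has to reduce first and specialize afterwards.

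\subsection{Motivation and more detailed description}

The relation between these determinants and monodromy was found in \cite{KO1}. That paper treats $\xi=\eta=0$ and integer exponents, up to order $Cp$ with an unspecified constant $C$. Exact formulas are known for special families, notably for the periodic pencils of Etingof and Varchenko \cite{EV}. For a general operator, \cite{K} expresses the determinant through a product of about $p$ matrices of fixed size. The map which sends a connection to its arithmetic support is known to be a deformation of the Hitchin map composed with Frobenius, see \cite{BT}. Formula (\ref{main}) gives coordinates, independent of $p$, in which this map is $\lambda\mapsto\lambda^p-\lambda$ for the family (\ref{gen}).

The closest precedent for (\ref{main}) concerns $q$-difference operators at roots of unity. Hatsuda, Katsura and Tachikawa \cite{HKT} found that the quantum period of the Harper operator is a multiple of the classical period of its determinant. The same relation is obtained in \cite[Section 6]{KO2} for Newton polygons with one interior point. The idea of inverting the classical period map comes from there. We compute exponents from the Riccati equation, as is customary for quantum periods \cite{MM,ACDKV}, and we use Jacobson's formula \cite{J} for first order factors, as is customary in characteristic $p$ \cite{vdP}. The proof works for all primes because the Riccati equation can be solved without dividing by integers, although the linear equation cannot.

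Two questions about (\ref{KO}) remain after this. The first is how far the single polynomial $w$ controls $\Nm(D)$ when the $r_i$ are rational. Theorem 5.1 gives an explicit order $\nu$, depending on $P$, $p$ and the growth of the $Q_j$, such that $w$ determines $\Nm(D)$ modulo $t^\nu$. It also shows that $\nu$ cannot be replaced by $\nu+1$ for any admissible choice of these data.

The second question, raised in \cite{KO2}, concerns deformations of other motivic operators $P$. The best possible answer would be that the coefficients of $\Nm(D)$ are still reductions of numbers independent of $p$. This holds for hypergeometric $P$, but it is false already for $P=(1+x^2)\partial_x$, see Remark 5.1. In (\ref{main}) the extra dependence on $p$ enters through the argument $z^p$. We do not classify the motivic $P$ for which this dependence is absent.

\subsection{Content of the paper}

In Section 2 we compute one branch of the arithmetic support from a formal solution. In Section 3 we prove (\ref{main}). In Section 4 we identify the formal exponents with monodromy exponents. Section 5 contains the optimal range for rational exponents. Section 6 contains the $q$-analog of (\ref{main}). In Section 7 we prove the formula for denominators found experimentally in \cite[Section 7.1]{KO2}.

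\subsection{Notations}

Rings of coefficients are commutative. We write operators in $R[x^{\pm1},\partial_x]=R[x^{\pm1},\theta]$ with $\theta$ on the right, using $f(\theta)x^m=x^mf(\theta+m)$. The constant term of a Laurent series is denoted by $\CT$. If $R$ is complete with respect to an ideal $I$, then $R\{x^{\pm1}\}$, $R\{x^{\pm1},\theta\}$ and so on are the $I$-adic completions of the corresponding polynomial rings. Identities in these rings are checked modulo each power of $I$. Expressions such as $z^p$ and $\lambda^p-\lambda$ are taken componentwise.

\section{Formal solutions and branches of the arithmetic support}

Let $R$ be an $\F_p$-algebra. Regard $R[\varepsilon,x^{\pm1}]$ as a free module over $R[\varepsilon,X^{\pm1}]$, where $X=x^p$, with the basis $1,x,\dots,x^{p-1}$. Let $\rho'$ be the representation on this module in which $x$ acts by multiplication and $\rho'(\theta)x^n=(\varepsilon+n)x^n$.

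\medskip
{\bf Lemma 2.1.} For $D\in R[x^{\pm1},\theta]$ there is a unique $\Nm(D)\in R[X^{\pm1},Z]$ such that $\det\rho'(D)=\Nm(D)(X,\varepsilon^p-\varepsilon)$. The map $\Nm$ is multiplicative and has the following properties.

(a) $\det\rho_{p,\xi,\eta}(D)=\Nm(D)(\xi^p,\xi^p\eta^p)$.

(b) If $D=g(x)\theta^k+(\text{lower order})$, then $\Nm(D)=g(x)^pZ^k+(\text{lower degree in }Z)$.

(c) If $a=\sum a_nx^n$, then $\Nm(\theta-a)=Z-\sum_n(a_n^p-a_{pn})X^n$.

\medskip
{\bf Proof.} These facts are standard. We may assume that $R$ is a polynomial ring over $\F_p$. Conjugation by $x$ shows that $\det\rho'(D)$ is invariant under $\varepsilon\mapsto\varepsilon+1$. Hence it is a polynomial in $\varepsilon^p-\varepsilon$.

In $\rho_{p,\xi,\eta}$ the elements $x^p$ and $\theta^p-\theta=x^p\partial_x^p$ act by $\xi^p$ and $\xi^p\eta^p$. Over an algebraically closed field, choose an eigenvector $v$ of $\theta$, with eigenvalue $\varepsilon$. The vectors $x^nv$, $0\le n<p$, have distinct eigenvalues $\varepsilon+n$. They form a basis in which $\rho_{p,\xi,\eta}$ becomes $\rho'$. This proves (a).

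The matrix $\rho_{p,\xi,\eta}(g(x))$ is triangular, so $\Nm(g)=g^p$. Taking the coefficient of $\varepsilon^{kp}$ in $\det\rho'(D)$ gives (b).

For $L=\theta-a$, Jacobson's formula reads $L^p=\theta^p-a^p-\theta^{p-1}(a)$. Therefore $L^p-L$ acts by the scalar $c=Z-\sum(a_n^p-a_{pn})X^n$. Since $L$ is conjugate to $L+1$, its eigenvalues are all the $p$ roots of $u^p-u=c$. Their product is $c$. $\square$

\medskip
Now let $R$ be a ring of any characteristic, complete with respect to an ideal $I$. Let $D=P(\theta)+Q\in R\{x^{\pm1},\theta\}$, where $Q=0$ mod $I$. We say that $r\in R$ is a {\it nonresonant root} of $P$ if $P=P_1(\theta)(\theta-r)$ and $P_1(r+n)$ is invertible for all $n\in\Z$.

\medskip
{\bf Lemma 2.2.} For a nonresonant root $r$ there is a unique $a\in R\{x^{\pm1}\}$ such that $a=r$ mod $I$ and $D=\widetilde D\cdot(\theta-a)$ for some operator $\widetilde D$.

\medskip
{\bf Proof.} Apply the automorphism $\theta\mapsto\theta+a$. The divisibility then means that $D(x,\theta+a)$ kills the function $1$, that is,
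\begin{equation}\label{ric}
E(a):=P_1(\theta+a)(a-r)+Q(x,\theta+a)(1)=0 .
\end{equation}
We have $E(r)=0$ mod $I$. If $a=r$ mod $I$ and $b=0$ mod $I^l$, where $l\ge1$, then
\begin{equation}\label{lin}
E(a+b)=E(a)+P_1(\theta+r)(b)\quad\text{mod } I^{l+1}.
\end{equation}
The operator $P_1(\theta+r)$ multiplies $x^n$ by the unit $P_1(r+n)$. So a solution modulo $I^l$ lifts uniquely to a solution modulo $I^{l+1}$. $\square$

\medskip
We call $\lambda=\CT(a)$ the {\it exponent} of $D$ at $r$. If $\Q\subset R$, then $x^\lambda\exp\big(\sum_{n\ne0}a_nx^n/n\big)$ is a formal solution of $Df=0$.

There is a commutative counterpart. Let $F\in R\{X^{\pm1},Z\}$ be congruent modulo $I$ to a polynomial $F_0(Z)$, and let $u$ be a root of $F_0$ with $F_0'(u)$ invertible. By Hensel's lemma there is a unique $A\in R\{X^{\pm1}\}$ such that $A=u$ mod $I$ and $F(X,A)=0$. We call $A$ the {\it branch}, and $\CT(A)$ the {\it period}, of $F$ at $u$. By uniqueness, exponents and periods commute with homomorphisms of pairs $(R,I)$, in particular with reduction modulo $p$.

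\medskip
{\bf Theorem 2.1.} Assume that $pR=0$, and let $r$, $a$, $\lambda$ be as above. Then the branch of $\Nm(D)$ at $r^p-r$ is defined and equals
$$A(X)=\sum_n(a_n^p-a_{pn})X^n .$$
Its period is $\lambda^p-\lambda$.

\medskip
{\bf Proof.} Modulo $I$ we have $\Nm(D)=(Z-r^p+r)\Nm(P_1)$. The value of $\Nm(P_1)$ at $Z=r^p-r$ is the unit $\prod_{n\in\F_p}P_1(r+n)$, so the branch is defined. Lemmas 2.1 and 2.2 give $\Nm(D)=\Nm(\widetilde D)(Z-A)$. The constant term of $A$ is $a_0^p-a_0$. $\square$

\medskip
{\bf Corollary 2.1.} Assume that $pR=0$, that all roots of $P=\prod_{j=1}^k(\theta-r_j)$ are nonresonant, and that $D$ has order $k$ and leading coefficient $g(x)$. Then
$$\Nm(D)=g(x)^p\prod_{j=1}^k(Z-A_j(X)),$$
where $A_j$ is the branch corresponding to $r_j$.

\medskip
{\bf Proof.} The differences $A_i-A_j$ are invertible, and Lemma 2.1(b) applies. $\square$

\section{Exact formula for the determinant of a differential operator}

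Fix $k,d\ge1$. Let $D=\sum c_mx^mP_m(\theta)$ be the operator (\ref{gen}), with independent variables $c_m$ and $r_{m,j}$. Put
$$K=\Z\big[r_{m,j},\ (r_{m,i}-r_{m,j}+n)^{-1};\ i\ne j,\ n\in\Z\big].$$
No prime is invertible in $K$, and $K/p$ contains $\F_p[r_{m,j}]$.

Let $0<m<d$. Put $\alpha=c_{m-1}/c_m$ and $\beta=c_{m+1}/c_m$, so that $z_m=\alpha\beta$. We have
\begin{equation}\label{ratios}
\frac{c_i}{c_m}=\beta^{i-m}\prod_{m<s<i}z_s^{i-s}\quad(i>m),\qquad
\frac{c_i}{c_m}=\alpha^{m-i}\prod_{i<s<m}z_s^{s-i}\quad(i<m).
\end{equation}
Thus $D_m=c_m^{-1}x^{-m}D$ is a deformation of $P_m(\theta)$ over the ring $R_m=K[[\alpha,\beta,z_s;\,s\ne m]]$, and all roots of $P_m$ are nonresonant. Let $\lambda_{m,j}$ be the exponent of $D_m$ at $r_{m,j}$. The coefficients of $D_m$ are polynomials in $\alpha x^{-1}$, $\beta x$ and $z_s$, $s\neq m$. The recursion in Lemma 2.2 gives a power series in the same quantities, so
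$$\lambda_{m,j}\in K[[z_1,\dots,z_{d-1}]].$$
For example, with $r=r_{m,j}$,
$$\lambda_{m,j}=r+\frac{z_m}{P_m'(r)}\left(\frac{P_{m+1}(r)P_{m-1}(r+1)}{P_m(r+1)}+\frac{P_{m-1}(r)P_{m+1}(r-1)}{P_m(r-1)}\right)+\dots$$
For $m=0$ and $m=d$ put $\lambda_{m,j}=r_{m,j}$.

Apply the same construction to $F=\sum_mC_mX^m\prod_j(Z-u_{m,j})$. For $0<m<d$ the period of $C_m^{-1}X^{-m}F$ at $u_{m,j}$ is a series
$$\Lambda_{m,j}(u,\zeta)\in K_0[[\zeta_1,\dots,\zeta_{d-1}]],\qquad K_0=\Z\big[u_{m,j},\ (u_{m,i}-u_{m,j})^{-1};\ i\neq j\big].$$
For $m=0$ and $m=d$ put $\Lambda_{m,j}=u_{m,j}$. The periods can be computed by Lagrange's formula
$$\Lambda_{m,j}=u_{m,j}-\Res_{Z=u_{m,j}}\CT\log\frac{F}{C_mX^m\prod_i(Z-u_{m,i})}.$$
The substitution $u\mapsto\Lambda(u,\zeta)$ fixes $\zeta$ and is the identity modulo $\zeta$. So it is an automorphism of $K_0[[\zeta]]$. We denote its inverse by $v\mapsto U(v,\zeta)$.

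\medskip
{\bf Theorem 3.1.} For every prime $p$ we have
$$\det\rho_{p,\xi,\eta}(D)=\sum_{m=0}^dc_m^p\,\xi^{pm}\prod_{j=1}^k\Big(\xi^p\eta^p-U_{m,j}(\lambda^p-\lambda,\,z^p)\Big)\quad\text{mod } p .$$
The $m$-th product is computed with coefficients in $(K/p)[[z]]$. It is in fact a polynomial in $r$ and $z$, and its degree in $z_s$ is at most $p\gamma_{m,s}$, where
$$\gamma_{m,s}=\frac{\min(m,s)\,(d-\max(m,s))}{d}.$$

{\bf Proof.} We first show that $\Nm(D)$ is a specialization of $F$, and then compute its periods.

The polynomial $\Nm(D)$ is homogeneous of degree $p$ in $c$. The substitution $c_i\mapsto\kappa^ic_i$ has the same effect on it as $X\mapsto\kappa^pX$. Hence the coefficient of $X^m$ contains only monomials $\prod c_i^{e_i}$ with
\begin{equation}\label{bal}
e_i\ge0,\qquad\sum e_i=p,\qquad\sum ie_i=pm .
\end{equation}
In particular $0\le m\le d$, and for $m=0,d$ only $c_m^p$ occurs. Write $\Nm(D)=\sum_mc_m^pX^mH_m(Z)$. By (\ref{ratios}), a monomial satisfying (\ref{bal}) equals $c_m^p\prod z_s^{n_s}$, where
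\begin{align*}
n_s&=\sum_{i>s}(i-s)e_i\le\frac{d-s}{d}\sum_iie_i=p\gamma_{m,s}&&\text{for } s\ge m,\\
n_s&=\sum_{i<s}(s-i)e_i\le\frac sd\sum_i(d-i)e_i=p\gamma_{m,s}&&\text{for } s\le m .
\end{align*}
So $H_m\in\F_p[r,z,Z]$, with the stated bounds on the degrees. By Lemma 2.1 it is monic of degree $k$ in $Z$, and
$$H_m|_{z=0}=\Nm(P_m)=\prod_j(Z-r_{m,j}^p+r_{m,j}).$$
The difference of two of these roots is $\prod_{n\in\F_p}(r_{m,i}-r_{m,j}+n)$, which is a unit in $K/p$. By Hensel's lemma
$$H_m=\prod_j(Z-\tilde u_{m,j}),\qquad\tilde u_{m,j}\in(K/p)[[z]],\qquad\tilde u_{m,j}|_{z=0}=r_{m,j}^p-r_{m,j}.$$
Thus $\Nm(D)$ is obtained from $F$ by the substitution $C=c^p$, $u=\tilde u$. Under this substitution $\zeta=z^p$.

Let $0<m<d$. Over $R_m/p$ we have $\Nm(D_m)=c_m^{-p}X^{-m}\Nm(D)$, which is the specialization of $C_m^{-1}X^{-m}F$. So its period at $r_{m,j}^p-r_{m,j}$ is $\Lambda_{m,j}(\tilde u,z^p)$. Theorem 2.1 computes the same period, and we obtain
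$$\Lambda_{m,j}(\tilde u,z^p)=\lambda_{m,j}^p-\lambda_{m,j}.$$
Both sides belong to the subring $(K/p)[[z]]\subset R_m/p$, which does not depend on $m$. The equality also holds for $m=0,d$, because then $H_m=\Nm(P_m)$. Applying $U$ to the whole system gives $\tilde u=U(\lambda^p-\lambda,z^p)$. $\square$

\medskip
{\bf Remark 3.1.} The coefficients of $x^m\theta^l$ in (\ref{gen}) are algebraically independent over $\F_p$, and $\Nm(D)$ is a polynomial in them. Theorem 3.1 determines this universal polynomial. It can be evaluated at any operator, including those with irregular singularities or resonant exponents. By the degree bound, the only terms of $U_{m,j}$ which matter are those of degree at most $\gamma_{m,s}$ in each $\zeta_s$. This finite set of terms does not depend on $p$.

\medskip
{\bf Corollary 3.1.} For every prime $p$,
$$H_m(Z)=\prod_{j=1}^k(Z-r_{m,j}^p+\lambda_{m,j})\quad\text{mod } p,\ z_1^p,\dots,z_{d-1}^p .$$
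If $d\le3$, then $H_m$ is obtained from the right hand side by discarding all monomials divisible by some $z_s^p$.

\medskip
{\bf Proof.} Modulo these powers we have $\lambda^p=r^p$ and $U(v,z^p)=v$. If $d\le3$, then all $\gamma_{m,s}$ are less than $1$. $\square$

\medskip
This first approximation has the same form as the formula for generic exponents in \cite[Corollary 3.1]{KO2}. Theorem 3.1 supplies all corrections to it.

\medskip
{\bf Example 3.1.} Let $D=(c_0+c_1x+c_2x^2)\theta-tx$, and put $r=t/c_1$. For the middle circle $a=r/(\alpha x^{-1}+1+\beta x)$, so $\lambda=r(1-4z)^{-1/2}$. Similarly $U=v(1-4\zeta)^{1/2}$. For odd $p$, Theorem 3.1 gives
\begin{equation}\label{leg}
\Nm(D)=(c_0^p+c_1^pX+c_2^pX^2)Z-\Big(t^p-(c_1^2-4c_0c_2)^{\frac{p-1}2}\,t\Big)X .
\end{equation}

\section{Relation with monodromy}

{\bf Proposition 4.1.} Let $D$ be an operator of order $k$ whose coefficients are Laurent polynomials in $x$, depending holomorphically on parameters $t\in(\C^s,0)$. Assume that $D|_{t=0}=\prod_{j=1}^k(\theta-r_j)$, where $r_i-r_j\notin\Z$ for $i\ne j$. Then the exponents $\lambda_j\in\C[[t]]$ converge, and $e^{2\pi i\lambda_j}$ are the eigenvalues of the monodromy along $|x|=1$.

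\medskip
{\bf Proof.} For small $t$ the operator has no singular points near the circle. At $t=0$ the monodromy has simple spectrum, so its eigenfunction $x^{r_j}$ extends to a holomorphic family of eigenfunctions $f$. They do not vanish near the circle. The function $\theta(f)/f$ is single-valued and satisfies (\ref{ric}). The operator $P_1(\theta+r_j)$ is injective on holomorphic functions in an annulus, so (\ref{lin}) shows that the Taylor series of $\theta(f)/f$ in $t$ is the series $a$ of Lemma 2.2. The eigenvalue of $f$ is $\exp\oint df/f=e^{2\pi i\CT(a)}$. $\square$

\medskip
Apply this to $D_m$. Its leading coefficient is close to $1$ on the unit circle, so the circle encloses exactly $m$ roots of $\sum c_ix^i$. For $m=0,d$ the numbers $r_{m,j}$ are the local exponents at $0$ and $\infty$. This justifies the description of $\lambda_{m,j}$ given in the Introduction.

\section{The optimal range for rational exponents}

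Fix a prime $p$ and a subring $R\supset\Z_{(p)}$ of a field of characteristic zero. Let
$$D=P+Q,\qquad P=\prod_{i=1}^k(\theta-r_i),\qquad Q=\sum_{j\ge1}t^jQ_j,$$
where $k\ge1$ and $r_i\in\Z_{(p)}$. Fix real numbers $a,b>0$ and $e\ge0$. Assume that $Q_j$ is an $R$-linear combination of monomials
\begin{equation}\label{supp}
x^m\theta^l,\qquad -aj\le m\le bj,\qquad l\le k+ej .
\end{equation}
Modulo a fixed power of $t$, every deformation satisfies such a condition.

Let $T_\varepsilon$ be the linear operator on rational functions which kills polynomials and sends $(\varepsilon-c)^{-j}$ to $\varepsilon^{-j}$ for $j>0$. For an operator with rational coefficients in $\theta$, put $\tau\big(\sum x^mg_m(\theta)\big)=T_\varepsilon g_0(\varepsilon)$. Theorem 3.2 of \cite{KO2} states that
\begin{equation}\label{w}
w(\varepsilon):=\varepsilon^k\exp\tau\big(\log(P^{-1}D)\big)=\prod_{i=1}^k(\varepsilon-\mu_i)
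\end{equation}
is a monic polynomial of degree $k$. Its roots $\mu_i$ vanish at $t=0$ and are the corrections to the exponents of the formal solutions.

Let $\delta$ be the smallest $|n|$, $n\in\Z$, such that some $r_i-r_j-n$ is a nonzero element of $p\Z_{(p)}$. Taking $i=j$ shows that $\delta\le p$. Assume that distinct $r_i$ remain distinct modulo $p$, that is, $\delta\ge1$. Put
\begin{equation}\label{nu}
\nu=\min\left\{p,\ \Big\lceil\frac pa\Big\rceil,\ \Big\lceil\frac pb\Big\rceil,\ \Big\lceil\frac{p-1}e\Big\rceil,\ \Big\lceil\frac\delta a\Big\rceil+\Big\lceil\frac\delta b\Big\rceil\right\},
\end{equation}
where the fourth term is omitted if $e=0$.

\medskip
{\bf Theorem 5.1.} (a) Modulo $t^\nu$ the polynomial $w$ has coefficients in $R$, and
$$\Nm(D)=\Nm(w(\theta))=\prod_{i=1}^k(Z-\mu_i^p+\mu_i)\quad\text{mod } p,\ t^\nu .$$
The product is understood as a polynomial in $Z$ and the coefficients of $w$.

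(b) For all $P,p,a,b,e$ as above there is a deformation over $\Z_{(p)}$ satisfying (\ref{supp}) such that $w=\varepsilon^k$ mod $t^{\nu+1}$, but $\Nm(D)\ne\Nm(P)$ mod $p,\,t^{\nu+1}$. Thus $w$ mod $t^{\nu+1}$ does not determine $\Nm(D)$ mod $t^{\nu+1}$.

\medskip
{\bf Proof.} We start with a factorization of Wiener--Hopf type. Write $Q=\sum x^mq_m(\theta)$. To a path of integers $0=n_0,n_1,\dots,n_l$, $l\ge1$, assign the weight
$$(-1)^l\prod_{i=1}^l\frac{q_{n_i-n_{i-1}}(\theta+n_{i-1})}{P(\theta+n_i)} .$$
For $n>0$ let $g_n(\theta)$ be the sum of the weights of all paths with $n_1,\dots,n_l>0$ and $n_l=n$. Put $g_0=1$ and $G=\sum_{n\ge0}x^ng_n(\theta)$. These sums converge $t$-adically. Removing the last step of a path gives
$$P(\theta+n)g_n+\sum_{m\ge0}q_{n-m}(\theta+m)g_m=0\qquad(n>0).$$
This says that $DG$ contains no positive powers of $x$. Therefore
\begin{equation}\label{WH}
DG=G_-\,\phi(\theta),
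\end{equation}
where $G_--1$ contains only negative powers of $x$, and
\begin{equation}\label{phi}
\phi/P=1-\big(\text{sum of the weights of paths with } n_1,\dots,n_{l-1}>0,\ n_l=0\big).
\end{equation}

Since $T_\varepsilon$ is invariant under shifts of $\varepsilon$, the functional $\tau$ kills commutators. By the Campbell--Hausdorff formula, $\tau\circ\log$ is additive on products of operators congruent to $1$ modulo $t$. In the product $P^{-1}D=(P^{-1}G_-P)\cdot(\phi/P)\cdot G^{-1}$ it vanishes on the first and the last factor. Hence
\begin{equation}\label{wphi}
w=\varepsilon^k\exp T_\varepsilon\log(\phi/P).
\end{equation}

The coefficient of $t^j$ in $G$ has degree at most $bj$ in $x$. In the expansion of $\det\rho'(G)$, every term other than $1$ has total degree in $x$ equal to a positive multiple of $p$. So this determinant is $1$ modulo $t^{\lceil p/b\rceil}$. The coefficient of $t^j$ in $G_-=DG\phi^{-1}$ contains only powers $x^m$ with $m\ge-aj$, and the same argument applies to it. We get
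\begin{equation}\label{Nphi}
\det\rho'(D)=\prod_{n\in\F_p}\phi(\varepsilon+n)\quad\text{mod } p,\ t^{\min(\lceil p/a\rceil,\lceil p/b\rceil)} .
\end{equation}

(a) We work modulo $t^\nu$. A path which reaches a height $n\ge\delta$ and returns to $0$ has weight divisible by $t^{\lceil\delta/b\rceil+\lceil\delta/a\rceil}$, so it does not contribute to (\ref{phi}). Hence the poles of $\phi(\varepsilon)$ lie in the set
$$\Sigma=\{r_i-n;\ 1\le i\le k,\ 0\le n<\delta\}.$$
By the definition of $\delta$, differences of distinct elements of $\Sigma$ are units in $\Z_{(p)}$. Put $\Pi=\prod_{c\in\Sigma}(\varepsilon-c)$. For large $M$ the product $\Pi^M\phi$ is a polynomial over $R[t]/(t^\nu)$, congruent to $\Pi^MP$ modulo $t$. By Hensel's lemma (in the form of \cite[Lemma 3.1, Remark 3.1]{KO2}) it is the product of a polynomial $h=1$ mod $t$ and of monic lifts of the primary factors of $\Pi^MP$. Dividing by $\Pi^MP$ we obtain
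$$\phi/P=h(\varepsilon)\prod_{c\in\Sigma}B_c(\varepsilon-c),\qquad B_c(\varepsilon)\in1+t\varepsilon^{-1}R[t,\varepsilon^{-1}].$$
Now (\ref{wphi}) gives $w=\varepsilon^k\prod_cB_c(\varepsilon)$, so $w$ has coefficients in $R$. Each $c$ reduces to an element of $\F_p$. Therefore (\ref{Nphi}) becomes
$$\det\rho'(D)=\prod_{n\in\F_p}h(\varepsilon+n)\prod_{n\in\F_p}w(\varepsilon+n)\quad\text{mod } p .$$

It remains to show that the first product is $1$. Since $\nu\le p$, the logarithm and the exponential are defined over $R[t]/(t^\nu)$. By (\ref{phi}), the coefficient of $t^j$ in $\phi/P$ is a rational function of degree at most $ej$. The same then holds for the polynomials $h$ and $\log h$. For $j<\nu$ we have $ej<p-1$. Since $\sum_{n\in\F_p}(\varepsilon+n)^l=0$ for $0\le l<p-1$, we conclude that $\sum_n\log h(\varepsilon+n)=0$ mod $p$.

(b) Put $P_{(i)}=P/(\theta-r_i)$, and recall that $\Nm(P)=Z^k$. If $\nu$ equals one of the first four terms of (\ref{nu}), take the corresponding operator from the table.
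$$\begin{array}{c|c|c}
\nu&D&\Nm(D)\ \text{mod}\ p,\,t^{\nu+1}\\ \hline
p&(1+t)P&(1+t^\nu)Z^k\\
\lceil p/a\rceil&(\theta-r_1+t^\nu x^{-p})P_{(1)}&(Z-t^\nu X^{-1})Z^{k-1}\\
\lceil p/b\rceil&(\theta-r_1+t^\nu x^{p})P_{(1)}&(Z-t^\nu X)Z^{k-1}\\
\lceil (p-1)/e\rceil&(1+t^\nu\theta^{p-1})P&(1-t^\nu)Z^k
\end{array}$$
In each case $w=\varepsilon^k$ by (\ref{w}). The last column follows from Lemma 2.1 and the identity $\sum_{n\in\F_p}(\varepsilon+n)^{p-1}=-1$.

Otherwise the fifth term is smaller than all the others, and (\ref{Nphi}) holds modulo $t^{\nu+1}$. Choose $i,j$ such that $r_i-r_j-\delta$ is a nonzero element of $p\Z_{(p)}$, and put
$$Q=t^{\lceil\delta/b\rceil}x^\delta P_{(j)}+t^{\lceil\delta/a\rceil}x^{-\delta}P_{(i)} .$$
By (\ref{phi}),
$$\phi/P=1-\frac{t^\nu}{(\varepsilon-r_j)(\varepsilon+\delta-r_i)}\quad\text{mod } t^{\nu+1}.$$
In characteristic zero the fraction has two simple poles with opposite residues. So $T_\varepsilon$ kills it, and $w=\varepsilon^k$ mod $t^{\nu+1}$. Modulo $p$ the two poles coincide. Since $\sum_{n\in\F_p}(\varepsilon+n)^{-2}=Z^{-2}$, we get $\Nm(D)=Z^k-t^\nu Z^{k-2}$. $\square$

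\medskip
{\bf Corollary 5.1.} The congruence (\ref{KO}) holds whenever $N\le\min(\nu,\lceil p/k\rceil)$. In particular, if $L$ is a common denominator of the $r_i$ and $\Delta=\max|r_i-r_j|$, one can take
$$C_N=\max\Big\{kN,\ aN,\ bN,\ eN+1,\ L\Big(\Delta+1+\frac{ab}{a+b}N\Big)\Big\}.$$

{\bf Proof.} The difference $\prod(Z-\mu_i^p+\mu_i)-\prod(Z+\mu_i)$ is symmetric in the $\mu_i$, and all its terms have degree at least $p$ in them. Write it in terms of the elementary symmetric functions. Each monomial has at least $p/k$ such factors, and each factor is divisible by $t$. This proves the first assertion. The second follows from the inequality $\delta\ge p/L-\Delta$. $\square$

\medskip
{\bf Remark 5.1.} Independence of $p$ persists for the hypergeometric operators $P=P_0(\theta)+cxP_1(\theta)$, where $c\in\Q^\times$ and $P_0,P_1$ are monic with rational roots. Indeed, fix $N$, discard all $Q_j$ with $j\ge N$, and choose $M$ such that $|m|+1<M$ for all powers $x^m$ which remain. For $p\ge MN$, counting degrees in $x$ shows that $\Nm(D)$ mod $t^N$ contains only $X^0$ and $X^1$. Put $t=s^M$. The substitution $x\mapsto sx$ turns $D$ into a deformation of $P_0$ and does not change the coefficient of $X^0$. So this coefficient is given by (\ref{KO}). The coefficient of $X^1$ is found in the same way from $c^{-1}x^{-1}D$ and $x\mapsto s^{-1}x$.

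For general motivic $P$ it fails. The operator $P=(1+x^2)\partial_x$ has trivial monodromy, and its determinant does not depend on $p$ as a polynomial in $\xi^p,\eta^p$. However, (\ref{leg}) gives
$$\det\rho_{p,\xi,\eta}(P-t)=(1+\xi^{2p})\eta^p+(-1)^{\frac{p-1}2}\,t-t^p .$$
No rational number is congruent to $(-1)^{(p-1)/2}$ for all large $p$.

\section{The case of \texorpdfstring{$q$}{q}-difference operators}

Let $yx=qxy$, and let $\Phi_n$ be the $n$-th cyclotomic polynomial. Modulo $\Phi_n(q)$ we have the representation $\rho_{n,\xi,\eta}$ with basis $v_j$, $j\in\Z/n$, in which $xv_j=\xi v_{j+1}$ and $yv_j=q^j\eta v_j$. In this section $X=(-1)^{n-1}\xi^n$ and $Y=\eta^n$.

Up to a scalar factor, the generic operator can be written as
$$D=\sum_{m=0}^dc_m(b)\,x^m\prod_{j=1}^k(r_{m,j}-y),\qquad\sum_{m=0}^dc_m(b)x^m=\prod_{s=1}^d(1+b_sx).$$
Put $z_s=b_{s+1}/b_s$ and
$$K_q=\Z\big[q^{\pm1},\ r_{m,j}^{\pm1},\ (r_{m,i}-q^lr_{m,j})^{-1};\ i\ne j,\ l\in\Z\big].$$
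For $0<m<d$ put $\alpha=b_m^{-1}$ and $\beta=b_{m+1}$, so again $z_m=\alpha\beta$. The operator $D_m=(b_1\cdots b_m)^{-1}x^{-m}D$ is a deformation of $\prod_j(r_{m,j}-y)$. Its coefficients are polynomials in $\alpha x^{-1}$, $\beta x$ and $z_s$, $s\ne m$. Let $I$ be the ideal generated by $\alpha$, $\beta$ and these $z_s$.

\medskip
{\bf Lemma 6.1.} For each $j$ there is a unique $a\in K_q[[\alpha x^{-1},\beta x,z_s;\,s\ne m]]$ such that $a=r_{m,j}$ mod $I$ and $D_m=\widetilde D\cdot(a-y)$. It factors uniquely as $a=a_-\,\mu_{m,j}\,a_+$, where $\mu_{m,j}\in K_q[[z]]$, and $a_+-1$ (resp.\ $a_--1$) contains only positive (resp.\ negative) powers of $x$.

\medskip
{\bf Proof.} Apply the automorphism $y\mapsto ay$. The divisibility then means that $D_m(x,ay)$ kills the function $1$. As in (\ref{lin}), the linearization of this equation modulo $I$ is diagonal. It multiplies $x^l$ by the unit $-\prod_{i\ne j}(r_{m,i}-q^lr_{m,j})$, so $a$ is found by induction on the powers of $I$. The factorization is found by the same induction: at each step the error is split into its negative, constant and positive parts. $\square$

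\medskip
Over $\Q(q)$ the equation $f(qx)=a(x)f(x)$ has a formal solution $x^\lambda g(x)$ with $q^\lambda=\mu_{m,j}$. So these series play the role of the eigenvalues of monodromy. Put $\mu_{m,j}=r_{m,j}$ for $m=0,d$. At $q=1$ the operator $D$ becomes a commutative polynomial $F$, and $a$ becomes its branch. Let $v\mapsto V(v,z)$ be the inverse of the substitution $r\mapsto\mu|_{q=1}$. It exists for the same reason as $U$.

\medskip
{\bf Theorem 6.1.} For every $n\ge1$ we have
$$\det\rho_{n,\xi,\eta}(D)=\sum_{m=0}^dc_m(b^n)\,X^m\prod_{j=1}^k\big(V_{m,j}(\mu^n,z^n)-Y\big)\quad\text{mod }\Phi_n(q).$$

{\bf Proof.} Write $\Nm$ for $\det\rho_{n,\xi,\eta}$. Conjugation by $x$ and by $y$ shows that it depends only on $X$ and $Y$. The operator $y$ permutes the eigenlines of $x$ cyclically, and $y^n=Y$. Hence
\begin{equation}\label{qfirst}
\Nm(x)=X,\qquad\Nm(1+bx)=1+b^nX,\qquad\Nm(a(x)-y)=\prod_{i=0}^{n-1}a(q^i\xi)-Y .
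\end{equation}
It follows that $\Nm(D)$ has degree $k$ in $Y$ and leading term $(-Y)^k\sum_mc_m(b^n)X^m$.

The coefficient of $X^m$ contains only monomials in $c_i(b)$ satisfying (\ref{bal}) with $n$ in place of $p$. After division by $(b_1\cdots b_m)^n$ it is therefore a polynomial in $z$ with constant term $\prod_j(r_{m,j}^n-Y)$. The differences $r_{m,i}^n-r_{m,j}^n=\prod_{l=0}^{n-1}(r_{m,i}-q^lr_{m,j})$ are units. By Hensel's lemma, $\Nm(D)$ is obtained from $F$ by a substitution $b\mapsto b^n$, $r\mapsto\tilde u$, where $\tilde u$ is a collection of series in $z$ with constant term $r^n$.

Let $0<m<d$. By Lemma 6.1 and (\ref{qfirst}), the branch of $\Nm(D_m)$ at $r_{m,j}^n$ is
$$\prod_ia(q^i\xi)=\prod_ia_-(q^i\xi)\cdot\mu_{m,j}^n\cdot\prod_ia_+(q^i\xi).$$
The outer factors are series in $X^{-1}$ and in $X$ with constant term $1$. By uniqueness of the factorization, $\mu_{m,j}|_{q=1}(\tilde u,z^n)=\mu_{m,j}^n$. This also holds for $m=0,d$. Therefore $\tilde u=V(\mu^n,z^n)$. $\square$

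\medskip
As in Remark 3.1, this determines the determinant of a $q$-difference operator with any Newton polygon.

\section{Adic properties of the polynomial \texorpdfstring{$w$}{w} in an example}

Consider the operator
$$D_t=\partial_x\,x(x-1)(x-t)\,\partial_x+x$$
studied in \cite{KO1,KO2}. Its monodromy around the pair of points $0,t$ has eigenvalues $e^{\pm2\pi i\lambda}$, where $\lambda=t/2+\dots\in\Q[[t]]$, and $w=\varepsilon^2-\lambda^2$. Write
$$\lambda^2=\sum_{n\ge2}h_nt^n=\frac14t^2+\frac1{24}t^3+\frac{101}{576}t^4+\frac{239}{17280}t^5+\dots$$
For odd $p$ put $\alpha_p(n)=\max_{l\ge0}l(n+1-p^l)$.

\medskip
{\bf Theorem 7.1.} (a) For odd $p$ and $n\geq 2$ we have $p^{\alpha_p(n)}h_n\in\Z_{(p)}$. If $n\ge p\ge5$, or if $p=3$ and $n\ge15$, then
$$p^{\alpha_p(n)}h_n=(-1)^n\kappa\quad\text{mod } p,$$
where $\kappa\in\{1,2\}$ is the number of values of $l$ at which the maximum is attained.

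(b) For all $n\ge2$ we have $\ord_2h_n=-\ord_2(2^{n-1}n!)$.

\medskip
These denominators were conjectured in \cite[Section 7.1]{KO2} on the basis of a computation for $n\le251$. That computation covers the cases $p=3$, $n\le14$, where (a) gives only a bound, and shows that $n=6,7,8$ are exceptional there. So the denominators are now known for all $n$. Since $\alpha_p(n)/n\to\infty$, the series has zero $p$-adic radius of convergence for every odd $p$, as predicted in \cite{KO1}. In particular $w$ cannot be reduced modulo $p$ to all orders, which explains the order of operations in (\ref{main}).

\subsection{Odd primes}

{\bf Proof of (a).} We have
$$D_tx^n=(n+1)^2x^{n+1}-(1+t)n(n+1)x^n+tn^2x^{n-1}.$$
After the rescaling $x\mapsto t^{1/2}x$ there is a nonzero solution $\sum u_nx^{\varepsilon+n}$ with $\varepsilon=\lambda$ and $u_n\to0$ $t$-adically as $|n|\to\infty$ \cite[Theorem 3.1]{KO2}. The blocks $n\ge1$ and $n\le-2$ of the tridiagonal matrix of $D_t$ are invertible. They are exchanged by $n\mapsto-1-n$, $\varepsilon\mapsto-\varepsilon$. We eliminate them and equate the remaining $2\times2$ determinant to zero. With $s=t/(1+t)^2$ this gives
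\begin{equation}\label{hill}
(1-\varepsilon^2)\big(s\Gamma(\varepsilon,s)-\varepsilon\big)\big(s\Gamma(-\varepsilon,s)+\varepsilon\big)=s\varepsilon^4,
\end{equation}
where
$$\Gamma(\varepsilon,s)=\frac{(\varepsilon+1)^2}{\varepsilon+2}\cdot\cfrac1{1-\cfrac{a_2}{1-\cfrac{a_3}{1-\dots}}}\ ,\qquad a_i=\frac{s(\varepsilon+i)^2}{(\varepsilon+i-1)(\varepsilon+i+1)}.$$
Put $\Delta_0=\Delta_1=1$ and $\Delta_j=\Delta_{j-1}-a_j\Delta_{j-2}$. The differences of successive convergents of the continued fraction are $a_2\cdots a_j/(\Delta_{j-1}\Delta_j)$. The numerator telescopes, and we get
$$\Gamma=\sum_{j\ge1}\Gamma_j,\qquad\Gamma_j=\frac{s^{j-1}(\varepsilon+1)(\varepsilon+j)}{(\varepsilon+j+1)\Delta_{j-1}\Delta_j}.$$
Write $\lambda=sv$, so that $v(0)=\Gamma(0,0)=1/2$. Then (\ref{hill}) becomes
\begin{equation}\label{fix}
v=\Gamma(sv,s)-\frac{s^3v^4}{(1-s^2v^2)(v+\Gamma(-sv,s))}.
\end{equation}

{\it The upper bound.} Put $\omega(n)=\alpha_p(n+2)$. This function is convex and $\omega(0)=0$, so
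\begin{equation}\label{super}
\omega(i)+\omega(n-i)\le\omega(n).
\end{equation}
Hence the series $\sum f_nt^n$ with $p^{\omega(n)}f_n\in\Z_{(p)}$ form a ring $\mathcal B$. It is $t$-adically closed, and its elements with constant term $1$ are invertible.

Let $p^l\le j+1<p^{l+1}$, and put $\mathcal O_l=\Z_{(p)}[[\varepsilon/p^l,s/p^l]]$. Since $p$ divides at most one of the numbers $i\pm1$, we have $a_i\in(s/p^l)\mathcal O_l$ for $i\le j$. Therefore $\Gamma_j\in s^{j-1}p^{-l}\mathcal O_l$. In the terms of $\Gamma_j$ of total degree $n$, the power of $p$ in the denominator is thus at most
\begin{equation}\label{est}
l(n+2-j)\le l(n+3-p^l)\le\omega(n).
\end{equation}
Let $\Gamma^{(i)}$ be the homogeneous component of $\Gamma$ of degree $i$. For $v\in\mathcal B$ we obtain
\begin{equation}\label{comp}
\Gamma^{(i)}(\pm sv,s)\in p^{-\omega(i)}t^i\mathcal B\subset\mathcal B .
\end{equation}
So the right hand side of (\ref{fix}) preserves the set of elements of $\mathcal B$ with constant term $1/2$. It is a $t$-adic contraction, hence $v\in\mathcal B$. Since $\lambda^2=t^2(1+t)^{-4}v^2$, the first assertion follows.

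{\it The leading term.} We compute $h_{n+2}$, where $n\ge p-2$ if $p\ge5$, and $n\ge13$ if $p=3$. Then $\omega(n)>0$ and $\omega$ is not linear on $[0,n]$. So (\ref{super}) is strict for $0<i<n$. Consequently the functional $\ell(f)=p^{\omega(n)}f_n$ mod $p$ on $\mathcal B$ satisfies
$$\ell(fg)=f(0)\ell(g)+g(0)\ell(f),$$
and it vanishes on $\Z_{(p)}[[t]]$. It kills the last term of (\ref{fix}). By (\ref{comp}) it also kills $\Gamma^{(i)}(sv,s)$ for $i\ne n$. Therefore
$$p^{\omega(n)}h_{n+2}=\ell(v^2)=\ell(v)=p^{\omega(n)}\,\Gamma^{(n)}(1/2,1)\quad\text{mod } p .$$

The term $\Gamma_j$ contributes only if both inequalities in (\ref{est}) are equalities. This means that $l\geq 1$ realizes the maximum and $j=p^l-1$. In this case, modulo $p\mathcal O_l$, we have $a_i=0$ for $i<j$ and $a_j=-s/(2(\varepsilon+p^l))$. Hence
$$\Gamma_j=-\frac{s^{p^l-2}}{p^l+\varepsilon+s/2}\quad\text{mod } s^{p^l-2}p^{1-l}\mathcal O_l .$$
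At $\varepsilon=s/2$ the coefficient of $s^n$ in this fraction is $(-1)^np^{-\omega(n)}$. So each such $l$ contributes $(-1)^n$. There are at most two of them, because $l(n+3-p^l)$ is strictly concave in $l$. $\square$

\subsection{The prime \texorpdfstring{$2$}{2}}

{\bf Proof of (b).} We remove the resonance by a quadratic transformation of Landen type. Put $u=x(x-t)/(x-1)$ and $\vartheta=(x-1)\partial_x$. Then $D_t=(\vartheta+1)u\vartheta+x$, and
$$(1-x)^{1/2}D_t(1-x)^{-1/2}=\vartheta u\vartheta+\frac u4+\frac t2,\qquad\vartheta(u)^2=u^2+(2t-4)u+t^2 .$$
For the rest of the proof put
$$\chi=\frac ut,\quad\theta=\chi\partial_\chi,\quad\sigma=\frac t{2-t},\quad W=-\frac\sigma2(\chi+\chi^{-1}),\quad W'=\theta(W),\quad V=1+W .$$
Then $W'^2=W^2-\sigma^2$, and the equation for $g=(1-x)^{1/2}f$ is
$$8V\theta^2g+4(V+W')\theta g+(W+W'-2\sigma)g=0 .$$
At $t=0$ its exponents are $0$ and $-1/2$. Let $a=\theta(g)/g$ be the series of Lemma 2.2 at the root $0$. The preimage of the circle $|\chi|=1$ is a loop close to $|x|=|t|^{1/2}$, which covers it twice. By Proposition 4.1 we have $\lambda=2\CT(a)$ up to a sign, which does not affect $\lambda^2$.

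Write $4a=(c-W')/V-1$. The Riccati equation becomes
$$c^2+4(V\theta(c)-cW')=1+4W+3\sigma^2+4\sigma V .$$
Now put $c_0=\sqrt{1-\sigma^2}$ and $c=c_0(1+2\psi)$. We have $\CT(1/V)=1/c_0$ and $\CT(W'/V)=0$. Therefore
\begin{equation}\label{psi}
c_0^2(\psi+\psi^2)+2c_0(V\theta(\psi)-\psi W')=c_0W'+W+\sigma V+\sigma^2,\qquad\lambda=c_0\CT(\psi/V).
\end{equation}

Let $H$ be the ring of series $\sum f_n(t/2)^n/n!$ with $f_n\in\Z_{(2)}$. It contains $\sqrt{1-t}$, and all coefficients $f_n$ of this series are odd. It also contains all $\sigma^n/n!$ and $c_0=\sqrt{1-t}/(1-t/2)$. The ring $\mathcal R=H[[W]]+W'H[[W]]$ is stable under $\theta$. The map $\CT$ sends $\mathcal R$ to $H$, because
$$\CT(W^{2n})=((2n-1)!!)^2\frac{\sigma^{2n}}{(2n)!},\qquad\CT(W^{2n+1})=\CT(W'W^n)=0 .$$
Filter $\mathcal R$ by the order in $t$. The graded pieces are finitely generated $\Z_{(2)}$-modules, so $1+2\theta$ is invertible on them. This operator is the linearization of (\ref{psi}). Solving order by order, we get $\psi\in\mathcal R$.

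Now work modulo $2\mathcal R$. We have $\sigma^2=0$ and $c_0^2=1$. The element $\psi_0=c_0W'+W+\sigma V$ satisfies $\psi_0^2=0$, and (\ref{psi}) reads $\psi+\psi^2=\psi_0$. Hence $(\psi+\psi_0)(1+\psi+\psi_0)=0$, and so $\psi=\psi_0$. It follows that
$$\lambda=c_0(1+\sigma)-1=\frac{\sqrt{1-t}}{(1-t/2)^2}-1=\sqrt{1-t}-1\quad\text{mod } 2H .$$
Squaring gives $\lambda^2=2-t-2\sqrt{1-t}$ mod $4H$. So for $n\ge2$ the number $2^nn!\,h_n$ is twice a unit of $\Z_{(2)}$. $\square$

\end{document}
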